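\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\plocz}{\mathbb{Z}_{(p)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title[The spectral sequence of a fusion system]
{A short construction of the spectral sequence of a fusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\'{\i}az Ramos that a strongly closed
subgroup of a saturated fusion system yields a spectral sequence converging to
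the cohomology of the fusion system. A characteristic biset acts directly on the
filtered cochain complex of Hochschild and Serre, and a single homotopy shows
that this action splits off the required spectral sequence as a direct summand.
The proof uses neither Mackey functors nor the double coset formula.
\end{abstract}

\maketitle

\section{Introduction.}

A normal subgroup $K$ of a finite group $G$ determines a filtration of the
cochains of $G$, and with it the Lyndon-Hochschild-Serre spectral sequence
$$
H^n(G/K;H^m(K;M))\Rightarrow H^{n+m}(G;M).
$$
D\'{\i}az Ramos \cite{Diaz} found a counterpart of this spectral sequence for
fusion systems. The purpose of this note is to give a simpler proof of his
theorem.

Let $\F$ be a saturated fusion system over a finite $p$-group $S$, in the sense
of Broto, Levi and Oliver \cite{BLO2}. A subgroup $T\leq S$ is \emph{strongly
$\F$-closed} if $\varphi(P\cap T)\leq T$ for all $\varphi\in\Hom_\F(P,S)$. Such
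a subgroup is normal in $S$. The \emph{stable elements} of a contravariant
functor $L$ from $\F$ to abelian groups are
$$
L(S)^\F=\{z\in L(S)\mid \varphi^*(z)=\res_P(z)
\text{ for all $P\leq S$, $\varphi\in\Hom_\F(P,S)$}\},
$$
where $\res_P$ is induced by the inclusion $P\leq S$. By definition,
$H^*(\F;M)=H^*(S;M)^\F$.

\begin{thm}[{\cite[Theorem 1.1]{Diaz}}]\label{thm:intro}
Suppose that $\F$ is a saturated fusion system over $S$, that $T\leq S$ is
strongly $\F$-closed, and that $S$ acts trivially on the $\plocz$-module $M$.
There is a first quadrant cohomological spectral sequence
$$
E_2^{n,m}=H^n(S/T;H^m(T;M))^\F\Rightarrow H^{n+m}(\F;M).
$$
\end{thm}

The stable elements on the left are those of the functor
$$
P\mapsto H^n(P/(P\cap T);H^m(P\cap T;M)).
$$
As in \cite{Diaz}, every later page also consists of the stable elements in the
Lyndon-Hochschild-Serre spectral sequence of $T\unlhd S$, and the differentials
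are obtained by restriction. Saturation is implicit in the original statement
and is used in its proof; see also Remark \ref{rem:saturation}.

The proof in \cite{Diaz} is the only one we know of. The versions for $p$-local
compact groups \cite[Theorem 4.6]{Gonzalez} and for pro-fusion systems
\cite[Theorem 4.9]{DGMP} are obtained from the finite case by passing to a
limit. That proof defines transfers on a double complex and computes them on the
second page. It checks the axioms of a cohomological Mackey functor there, using
coordinated choices of coset representatives for transitivity, for conjugation
and for the double coset formula. It then shows that taking stable elements is
exact on such functors, and applies this to each page and to the filtration of
the abutment.

We replace these steps by one observation. A biset with a suitable set of orbit
representatives defines a filtered map of ordinary cochains, and a change of
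representatives alters this map by a homotopy that lowers the filtration by at
most one (Proposition \ref{prop:key}). Isomorphic bisets therefore act in the
same way on the abutment and on all pages from the second on. Hence a
characteristic biset gives one cochain map that projects all of them onto their
stable elements. No transfer has to be computed on any page, and no choices have
to be coordinated. We quote two results, both of which are also used in
\cite{Diaz}: the Lyndon-Hochschild-Serre spectral sequence of a finite group and
the existence of a characteristic biset.

Several ingredients are borrowed. Projecting onto stable elements with a biset
is an idea of Linckelmann and Webb, carried out for cohomology in
\cite[Proposition 5.5]{BLO2} and for Mackey functors in \cite[Section 2]{Diaz}.
Our cochain map is Eckmann's transfer formula \cite{Eckmann} written for a
biset, and our homotopy is the usual prism operator. Coset representatives
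chosen in two stages, as in Lemma \ref{lem:transfer}, appear in
\cite[Section 3]{Diaz}. What we add is the use of these formulas on the filtered
complex, for a whole biset at once.

\medskip
\noindent\textbf{Organization of the paper:}
Section \ref{sec:cochains} recalls the two quoted results. The map attached to a
biset is studied in Section \ref{sec:transfer}, and Theorem \ref{thm:intro} is
proven in Section \ref{sec:splitting} as Theorem \ref{thm:main}. Section
\ref{sec:comparison}, which is not needed for the proof, recovers the comparison
with the spectral sequence of a finite group.

\section{Filtered cochains and bisets.}\label{sec:cochains}

Fix a $\plocz$-module $M$, on which all groups act trivially. In this section
and the next, unless a fusion system is mentioned, $S$ is any finite group, $T$
is a normal subgroup of $S$, and $P$ and $Q$ are subgroups of $S$.

Let $C^k(P)$ be the module of normalized cochains, that is, of functions
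$f\colon P^k\to M$ that vanish whenever an argument equals $1$. The differential
is $\delta f=\sum_{i=0}^{k+1}(-1)^if\circ\partial_i$. Here $\partial_0$ deletes
the first entry of a $(k+1)$-tuple, $\partial_{k+1}$ deletes the last one, and
the other $\partial_i$ multiply the entries in positions $i$ and $i+1$.

The \emph{weight} of a tuple is the number of its entries that lie outside $T$.
Put
$$
F^nC^k(P)=\{f\in C^k(P)\mid f\text{ vanishes on all tuples of weight}<n\}.
$$
No $\partial_i$ increases weight, so the $F^n$ are subcomplexes. Moreover
$F^0C^k=C^k$ and $F^{k+1}C^k=0$. Let $E_r(P)$ be the pages of the resulting
first quadrant spectral sequence, which converges to $H^*(P;M)$.

\begin{thm}[{\cite[Chapter II]{HS}}]\label{thm:HS}
There is an isomorphism
$$
E_2^{n,m}(P)\cong H^n(P/(P\cap T);H^m(P\cap T;M)),
$$
natural in the pair $(P,P\cap T)$.
\end{thm}

A homomorphism $\varphi\colon P\to Q$ with $\varphi(P\cap T)\leq T$ does not
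increase weight, so it induces a filtered cochain map
$\varphi^*\colon C^*(Q)\to C^*(P)$. By naturality, $\varphi^*$ acts on $E_2$ as
the usual map in cohomology.

For filtered cochain maps $\alpha$ and $\beta$, we write $\alpha\sim\beta$ if
they induce the same map on cohomology and on $E_r$ for all $2\leq r\leq\infty$.
The following criterion is standard \cite[XV.3]{CE}.

\begin{lem}\label{lem:homotopy}
If $\beta-\alpha=\delta h+h\delta$ and $h(F^n)\subseteq F^{n-1}$ for all $n$,
then $\alpha\sim\beta$.
\end{lem}

\begin{proof}
The maps agree on cohomology, and their action on $E_2$ determines their action
on all later pages. With $Z_r^n=F^n\cap\delta^{-1}(F^{n+r})$ we have
$E_2^{n,*}=Z_2^n/(Z_1^{n+1}+\delta Z_1^{n-1})$. Let $z\in Z_2^n$. Then
$h\delta z\in F^{n+1}$ and $\delta h\delta z=(\beta-\alpha)\delta z\in F^{n+2}$,
so $h\delta z\in Z_1^{n+1}$. Also $hz\in F^{n-1}$ and
$\delta hz=(\beta-\alpha)z-h\delta z\in F^n$, so $hz\in Z_1^{n-1}$. Thus
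$(\beta-\alpha)z$ is zero in $E_2$.
\end{proof}

By a \emph{$Q$-$P$-biset} we mean a finite set with a free left action of $Q$
and a commuting right action of $P$. For a homomorphism $\varphi\colon P\to S$,
let $S\times_\varphi S$ be the $S$-$S$-biset of classes $[s,s']$ of pairs in
$S\times S$ under the relation
$$
[s\varphi(q),s']=[s,qs']\qquad(q\in P).
$$
If $\Omega$ is an $S$-$S$-biset, then $\Omega_\varphi$ denotes the $S$-$P$-biset
obtained by letting $P$ act on the right through $\varphi$. We write $\Omega_P$
when $\varphi$ is the inclusion.

\begin{prop}[{\cite[Proposition 5.5]{BLO2}}]\label{prop:biset}
Every saturated fusion system $\F$ over a $p$-group $S$ has a
\emph{characteristic biset}, that is, an $S$-$S$-biset $\Omega$ such that:
\begin{enumerate}
\item[(a)] $\Omega=\coprod_i S\times_{\varphi_i}S$ for some
$\varphi_i\in\Hom_\F(P_i,S)$;
\item[(b)] $\Omega_\varphi\cong\Omega_P$ for all $P\leq S$ and
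$\varphi\in\Hom_\F(P,S)$;
\item[(c)] the integer $N=|\Omega|/|S|=\sum_i|S:P_i|$ is prime to $p$.
\end{enumerate}
\end{prop}

\section{A filtered transfer.}\label{sec:transfer}

A \emph{transversal} of a $Q$-$P$-biset is a set $R$ of representatives for its
$Q$-orbits. For $x\in R$ and $g\in P$ there are unique $q\in Q$ and $y\in R$
with $xg=qy$. For fixed $g$, the map $x\mapsto y$ permutes $R$.

\begin{defn}
The transversal $R$ is \emph{adapted} if, in every such equation $xg=qy$, the
condition $g\in T$ implies $q\in T$.
\end{defn}

Given $x_0\in R$ and $\mathbf g=(g_1,\dots,g_k)\in P^k$, define $q_i\in Q$ and
$x_i\in R$ recursively by $x_{i-1}g_i=q_ix_i$. For $f\in C^k(Q)$, set
\begin{equation}\label{eq:tau}
(\tau_Rf)(\mathbf g)=\sum_{x_0\in R}f(q_1,\dots,q_k).
\end{equation}

\begin{prop}\label{prop:key}
Let $R$ and $R'$ be adapted transversals of the same $Q$-$P$-biset. Then
$\tau_R$ and $\tau_{R'}$ are filtered cochain maps $C^*(Q)\to C^*(P)$, and
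$\tau_R\sim\tau_{R'}$.
\end{prop}

\begin{proof}
If $g_i=1$ then $q_i=1$, so $\tau_Rf$ is normalized. We have
$x_{i-1}g_ig_{i+1}=q_iq_{i+1}x_{i+1}$. Hence applying $\partial_i$ to
$\mathbf g$ applies $\partial_i$ to $(q_1,\dots,q_k)$, provided that for $i=0$
we start from $x_1$ instead of $x_0$. As $x_0\mapsto x_1$ permutes $R$, it
follows that $\tau_R$ commutes with $\delta$. As $R$ is adapted, the weight of
$(q_1,\dots,q_k)$ is at most that of $\mathbf g$, so $\tau_R$ is filtered. The
same applies to $R'$.

Write $x_i=a_ix_i'$ with $a_i\in Q$ and $x_i'\in R'$. Then
$x'_{i-1}g_i=q_i'x_i'$, where
\begin{equation}\label{eq:square}
a_{i-1}q_i'=q_ia_i,
\end{equation}
and $(\tau_{R'}f)(\mathbf g)=\sum_{x_0\in R}f(q_1',\dots,q_k')$. For
$0\leq j\leq k$ put
$$
\sigma_j=\sigma_j(x_0;\mathbf g)=(q_1,\dots,q_j,a_j,q'_{j+1},\dots,q'_k),
$$
and define $h\colon C^{k+1}(Q)\to C^k(P)$ by
$$
(hf)(\mathbf g)=\sum_{x_0\in R}\sum_{j=0}^k(-1)^jf(\sigma_j).
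$$
Each $\sigma_j$ contains $q_i$ or $q'_i$ for every $i$, so $hf$ is normalized.
Both transversals are adapted and only one extra entry $a_j$ has been inserted,
so the weight of $\sigma_j$ exceeds that of $\mathbf g$ by at most one. Thus
$h(F^n)\subseteq F^{n-1}$.

By Lemma \ref{lem:homotopy}, it remains to check the prism identity
$\delta h+h\delta=\tau_{R'}-\tau_R$. For $f\in C^k(Q)$, the value
$(h\delta f)(\mathbf g)$ is the sum of the terms
$(-1)^{i+j}f(\partial_i\sigma_j)$ over all $x_0$, $i$ and $j$. By
\eqref{eq:square}, $\partial_j\sigma_j=\partial_j\sigma_{j-1}$ for
$1\leq j\leq k$. So for each $x_0$ the terms with $i\in\{j,j+1\}$ telescope to
$$
f(\partial_0\sigma_0)-f(\partial_{k+1}\sigma_k)
=f(q_1',\dots,q_k')-f(q_1,\dots,q_k).
$$
The other terms add up to $-(\delta hf)(\mathbf g)$, because
$$
\partial_i\sigma_j(x_0;\mathbf g)=
\begin{cases}
\sigma_{j-1}(x_1;\partial_0\mathbf g)&\text{if }0=i<j,\\
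\sigma_{j-1}(x_0;\partial_i\mathbf g)&\text{if }0<i<j,\\
\sigma_j(x_0;\partial_{i-1}\mathbf g)&\text{if }i>j+1.
\end{cases}
$$
This proves the identity.
\end{proof}

Next we exhibit adapted transversals for the components of a characteristic
biset.

\begin{lem}\label{lem:transfer}
The $P$-$S$-biset $S$ has an adapted transversal $U$. The map
$\tr_P=\tau_U\colon C^*(P)\to C^*(S)$ has the following properties.
\begin{enumerate}
\item If $\varphi\colon P\to S$ is a homomorphism with
$\varphi(P\cap T)\leq T$, then $R=\{[1,u]\mid u\in U\}$ is an adapted
transversal of $S\times_\varphi S$, and $\tau_R=\tr_P\circ\varphi^*$.
\item $\tr_P\circ\res_P\sim|S:P|\cdot\id$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose representatives $W$ for $(P\cap T)\backslash T$ and $V$ for
$PT\backslash S$. Then $U=WV$ represents $P\backslash S$. Let $w\in W$, $v\in V$
and $g\in T$. The element $w(vgv^{-1})$ lies in $T$, so it equals $qw'$ with
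$q\in P\cap T$ and $w'\in W$. Then $(wv)g=q(w'v)$, so $U$ is adapted.

Now let $u\in U$ and $g\in S$, and write $ug=qu'$ with $q\in P$ and $u'\in U$.
In $S\times_\varphi S$ we have $[1,u]g=\varphi(q)[1,u']$, which proves (1).

When $\varphi$ is the inclusion, $R'=\{[u^{-1},u]\mid u\in U\}$ is a second
transversal of $S\times_\varphi S$, and
$$
[u^{-1},u]g=[u^{-1}q,u']=g[u'^{-1},u'].
$$
So $R'$ is adapted, and every summand of $(\tau_{R'}f)(\mathbf g)$ in
\eqref{eq:tau} equals $f(\mathbf g)$. Thus $\tau_{R'}=|S:P|\cdot\id$, and (2)
follows from (1) and Proposition \ref{prop:key}.
\end{proof}

\section{Splitting of the spectral sequence.}\label{sec:splitting}

If $T$ is strongly $\F$-closed, then all morphisms of $\F$ induce filtered
cochain maps, so each $P\mapsto E_r(P)$ is a contravariant functor on $\F$. The
following statement contains Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
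Let $\F$ be a saturated fusion system over $S$ and let $T$ be strongly
$\F$-closed. The modules $E_r(S)^\F$, $r\geq 2$, form a direct summand of the
spectral sequence $\{E_r(S)\}_{r\geq2}$. This summand has second page
$H^n(S/T;H^m(T;M))^\F$ and converges to $H^{n+m}(\F;M)$, with the filtration
inherited from $H^{n+m}(S;M)$.
\end{thm}

\begin{proof}
Take $\Omega=\coprod_iS\times_{\varphi_i}S$ and $N$ as in Proposition
\ref{prop:biset}. Lemma \ref{lem:transfer}(1) provides an adapted transversal of
each component, and we let $R$ be their union. Since $N$ is invertible in
$\plocz$, we have a filtered cochain map
$$
e=\frac1N\,\tau_R=\frac1N\sum_i\tr_{P_i}\circ\varphi_i^*
\colon C^*(S)\longrightarrow C^*(S).
$$
Let $L$ be any one of the functors $H^*(-;M)$ or $E_r$, $2\leq r\leq\infty$. We
claim that $e$ acts on $L(S)$ as a projection onto $L(S)^\F$.

First, $e$ fixes every $z\in L(S)^\F$. Indeed, by Lemma \ref{lem:transfer}(2),
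$$
e(z)=\frac1N\sum_i\tr_{P_i}(\res_{P_i}(z))=\frac1N\sum_i|S:P_i|\,z=z.
$$

Second, the image of $e$ is stable. Let $\varphi\in\Hom_\F(P,S)$. As
$\varphi(P\cap T)\leq T$, the set $R$ is also an adapted transversal of
$\Omega_\varphi$, and the map \eqref{eq:tau} that it defines there is
$\varphi^*\circ\tau_R$. In the same way, $R$ defines the map $\res_P\circ\tau_R$
for $\Omega_P$. Identifying $\Omega_\varphi$ with $\Omega_P$ by Proposition
\ref{prop:biset}(b), we get two adapted transversals of one biset. Proposition
\ref{prop:key} gives $\varphi^*\circ e\sim\res_P\circ e$, and the claim follows.

So $e$ is an idempotent endomorphism of the spectral sequence
$\{E_r(S)\}_{r\geq2}$, and its image $\{E_r(S)^\F\}_{r\geq2}$ is a direct
summand. In particular, the image is a first quadrant spectral sequence with
limit term $E_\infty(S)^\F$. Theorem \ref{thm:HS} identifies its second page.
Finally, write $H=H^{n+m}(S;M)$. The map $e$ acts as an idempotent on the exact
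sequence
$$
0\to F^{n+1}H\to F^nH\to E_\infty^{n,m}(S)\to0,
$$
so its image is again exact:
$$
0\to F^{n+1}H\cap H^\F\to F^nH\cap H^\F\to E_\infty^{n,m}(S)^\F\to0.
$$
This is the asserted convergence to $H^\F=H^{n+m}(\F;M)$.
\end{proof}

\begin{remark}
If $M$ is a $\plocz$-algebra, then the cup product maps $F^n\otimes F^{n'}$ into
$F^{n+n'}$ and is preserved by every $\varphi^*$. Hence the stable elements form
a spectral sequence of subalgebras.
\end{remark}

\begin{remark}\label{rem:saturation}
Without saturation, the spectral sequence of stable elements need not converge
to $H^*(\F;M)$. Take $S=C_2\times C_2$, a subgroup $T$ of order $2$, and
$M=\FF_2$. Let $\F$ be generated by the involutory automorphism of $S$ that
fixes $T$. This automorphism is trivial on $T$ and on $S/T$, so all of
$E_2(S)=E_\infty(S)$ is stable. That page has dimension $2$ in total degree $1$,
whereas $H^1(S;\FF_2)^\F$ has dimension $1$.
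\end{remark}

\section{Comparison.}\label{sec:comparison}

Let $G$ be a finite group with a normal subgroup $K$ and a Sylow $p$-subgroup
$S$. Put $\F=\F_S(G)$ and $T=S\cap K$, which is strongly $\F$-closed. Sections
\ref{sec:cochains} and \ref{sec:transfer} apply to the pair $(G,K)$, and on
subgroups of $S$ the filtrations defined by $K$ and by $T$ coincide. This gives
a quick form of the transfer argument for \cite[Theorem 5.1]{Diaz}, which is
credited there to Symonds.

\begin{thm}
For $2\leq r\leq\infty$, restriction is an isomorphism from the page $E_r(G)$ of
the Lyndon-Hochschild-Serre spectral sequence of $K\unlhd G$ onto $E_r(S)^\F$.
\end{thm}

\begin{proof}
The $S$-$S$-biset $G$ is characteristic for $\F$, with $N=|G:S|$. Indeed, its
components are the double cosets of $S$, and right multiplication by $g$ is an
isomorphism $G_\varphi\to G_P$ when $\varphi(x)=gxg^{-1}$. Use this biset to
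define $e$ in the proof of Theorem \ref{thm:main}.

Lemma \ref{lem:transfer}, applied to $S\leq G$, gives an adapted transversal $U$
of the $S$-$G$-biset $G$ and a map $\tr_S=\tau_U$ with
$\tr_S\circ\res_S\sim N\cdot\id$. So on each page $\res_S$ is injective and
$\tr_S$ is surjective. The set $U$ is also an adapted transversal of the
$S$-$S$-biset $G$, for which it defines the map $\res_S\circ\tr_S$. By
Proposition \ref{prop:key}, $\res_S\circ\tr_S\sim Ne$. Hence $\res_S$ has the
same image as $e$, namely $E_r(S)^\F$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BLO2}
C.~Broto, R.~Levi and B.~Oliver, \emph{The homotopy theory of fusion systems},
J. Amer. Math. Soc. \textbf{16} (2003), 779--856.

\bibitem{CE}
H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton University
Press, 1956.

\bibitem{Diaz}
A.~D\'{\i}az Ramos, \emph{A spectral sequence for fusion systems}, Algebr. Geom.
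Topol. \textbf{14} (2014), 349--378; arXiv:1109.1952.

\bibitem{DGMP}
A.~D\'{\i}az Ramos, O.~Garaialde Oca\~na, N.~Mazza and S.~Park, \emph{On the
cohomology of pro-fusion systems}, arXiv:2003.01626.

\bibitem{Eckmann}
B.~Eckmann, \emph{Cohomology of groups and transfer}, Ann. of Math. (2)
\textbf{58} (1953), 481--493.

\bibitem{Gonzalez}
A.~Gonz\'alez, \emph{Finite approximations of $p$-local compact groups},
arXiv:1503.08856.

\bibitem{HS}
G.~Hochschild and J.-P.~Serre, \emph{Cohomology of group extensions}, Trans.
Amer. Math. Soc. \textbf{74} (1953), 110--134.

\end{thebibliography}

\end{document}
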